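\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}

\title[Non-edge-to-edge tilings of the sphere]{A Short Classification of the Non-Edge-to-Edge Tilings of the Sphere by Regular Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Adams, Edgar, Hollander and Jacoby that lists the non-edge-to-edge tilings of the sphere by regular polygons with at least three sides.
\end{abstract}

\maketitle

\section{Introduction}

A polyhedron with regular faces that is inscribed in a sphere gives an edge-to-edge tiling of the sphere by regular polygons. The Platonic and Archimedean solids, the prisms and the antiprisms are the classical examples. Twenty-five more occur among the solids listed by Johnson \cite{Johnson}, whose list Zalgaller \cite{Zalgaller} proved complete. Luk, Nedela and Purcell \cite{LNP} have recently classified the edge-to-edge tilings directly.

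A tiling is \emph{non-edge-to-edge} if two of its tiles have sides that overlap in an arc but do not coincide. Adams, Edgar, Hollander and Jacoby \cite{AEHJ} discovered that such tilings of the sphere by regular polygons form six classes. Their proof, the only one we know of, is a long analysis of the edge-to-edge patch around a tile of least side-length. The purpose of this paper is to give a simpler one.

Tilings are finite, and are considered up to isometry of the unit sphere. Every tile has at least three sides, and its angle may be less than, equal to or greater than $\pi$. We begin with the six classes. They and their names come from \cite{AEHJ}, where pictures can be found.

\medskip

For the {\bf kaleidoscope tilings}, start with the tetrahedron, cube or dodecahedron, and let $n$ be the number of sides of a face. Choose a regular spherical $n$-gon with obtuse angle $\beta$ and side-length $b$, and a regular triangle with angle $\pi-\beta$ and side-length $a\neq b$. Take a copy of the $n$-gon for each face of the polyhedron and a copy of the triangle for each vertex. If an edge runs from $p$ to $q$, with the face $F$ on its left and $G$ on its right, glue the four corresponding sides along a segment of length $a+b$: on the left $F$ followed by $q$, and on the right $p$ followed by $G$. Each corner of an $n$-gon then meets a corner of a triangle inside a side of a third tile, with total angle $2\pi$. The result is a closed oriented surface of curvature $1$, so it is the sphere. There is one family for $n=3$, and there are two for each of $n=4,5$, according as $b<a$ or $b>a$.

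The other classes are built from pieces of the octahedral, cuboctahedral and icosidodecahedral tilings. The edges of these three tilings form great circles. One such circle cuts off a {\bf standard hemisphere}, and the two circles through a vertex cut the sphere into four {\bf standard lunes}. Put
\[
\alpha_4=\arccos(1/3),\qquad \alpha_5=\arccos(1/\sqrt5),
\]
and write $t$, $S$, $P$ for triangle, square and pentagon. The standard lunes are as follows.

\begin{center}
\begin{tabular}{c|c|c|c|c}
Type & angle & side-length of tiles & tiles along a side & other tiles\\ \hline
I & $\pi/2$ & $\pi/2$ & $tt$ & none\\
II & $\alpha_4$ & $\pi/3$ & $tSt$ & none\\
III & $\pi-\alpha_4$ & $\pi/3$ & $StS$ & one $t$\\
IV & $\alpha_5$ & $\pi/5$ & $tPtPt$ & one $t$\\
V & $\pi-\alpha_5$ & $\pi/5$ & $PtPtP$ & four $t$, one $P$
\end{tabular}
\end{center}

\noindent The standard hemispheres are the unions I+I, II+III and IV+V.

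A {\bf 2-hemisphere tiling} is made of two hemispheres, each either standard or a single tile, joined with an arbitrary twist. (A few twists give edge-to-edge tilings. It is convenient to use the name for these too.)

For the {\bf lunar tilings}, let $Y$ be a regular $n$-gon of angle $\beta<\pi$, whose sides lie in cyclic order on great circles $\lambda_i$, with $i$ taken modulo $n$. Call the hemisphere bounded by $\lambda_i$ that contains $Y$ its inside. Let $L_i$ be the lune inside $\lambda_{i-1}$ and outside $\lambda_i$, which has angle $\pi-\beta$. These lunes, $Y$ and the antipodal polygon $-Y$ cover the sphere. Their areas add up to $4\pi$, so they do not overlap. The four lunar tilings have $Y$ and $-Y$ as tiles, with either all $L_i$ of Type II and $n=3$ or $5$, or all $L_i$ of Type IV and $n=3$ or $4$.

The three {\bf sporadic tilings} consist of four standard lunes with common apexes, in the cyclic order I-II-I-III, I-IV-I-V or II-IV-III-V.

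If we remove from a Type V lune the pentagon at one apex and its two neighboring triangles, we are left with three pentagons and four triangles. We call these seven tiles a {\bf magic patch}. Their union is a regular triangle of angle $\pi-\alpha_5$ and side-length $3\pi/5$, the {\bf magic triangle}. It has tiles $PtP$ along each side and one more triangle in the center. To \emph{compose} a magic patch is to replace it by this single tile. The {\bf composed tilings} are obtained by composing one or more non-overlapping magic patches in a sporadic tiling or a 2-hemisphere tiling, the icosidodecahedral tiling included. They are listed in Section~\ref{sec:magic}.

Finally, the {\bf magic triangle tiling} consists of a magic patch and one further tile, the complement of the magic triangle.

\begin{theorem}[Adams, Edgar, Hollander, Jacoby]\label{main}
A non-edge-to-edge tiling of the sphere by regular polygons with at least three sides belongs to one of these classes:
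\begin{enumerate}
\item the kaleidoscope tilings;
\item the 2-hemisphere tilings;
\item the four lunar tilings;
\item the three sporadic tilings;
\item the composed tilings;
\item the magic triangle tiling.
\end{enumerate}
\end{theorem}

The proof divides according to whether two adjacent corners with angle sum $\pi$ ever belong to tiles of different side-lengths. If they do, one local argument, the same for triangles, squares and pentagons, forces a kaleidoscope or lunar tiling. If they do not, then sides laid end to end along a great circle have a common length $\pi/2$, $\pi/3$ or $\pi/5$, and divisibility leaves very few ways for the tiling to fail to be edge-to-edge. This division removes several steps of \cite{AEHJ}: the determination of maximal patches, the classification of tilings of lunes and of regular polygons, the numerical study of sums of side-lengths, and the appeal to the edge-to-edge classification. Our only numerical input is a table of five angles.

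Several ingredients are taken from \cite{AEHJ}, and are proved again here. They are the elementary facts about angles in Section~\ref{sec:tools}, the device of subdividing magic triangles at the outset, and the ideas of following overhanging sides around a tile and of trapping a tile between two obstacles. Comparing the tiles on the two banks of a maximal arc is a standard tool for non-edge-to-edge tilings; see for example \cite{DD}.

Section~\ref{sec:tools} sets up the terminology. Sections~\ref{sec:unequal} and~\ref{sec:equal} treat the two cases above, for tilings whose magic triangles have been subdivided. Section~\ref{sec:magic} restores the magic triangles, and Section~\ref{sec:end} assembles the proof.

\section{Definitions and Basic Tools}\label{sec:tools}

We write $|X|$ for the side-length of a tile $X$ and $\angle X$ for its angle. If $X$ has $n$ sides, then
\begin{equation}\label{eq:trig}
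\cos\frac{|X|}{2}\,\sin\frac{\angle X}{2}=\cos\frac{\pi}{n}.
\end{equation}
For convex $X$ this comes from the right triangle spanned by the center, a corner and the midpoint of a side, and it is unchanged on passing to the complement. Hence $\angle X>(n-2)\pi/n$, and $|X|\le 2\pi/n$ with equality only if $\angle X=\pi$. For convex tiles, any two of $n$, $|X|$, $\angle X$ determine the third, and the angle increases with each of $n$ and $|X|$. We will use these values, all given by \eqref{eq:trig}:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc|cc}
|X| & \pi/5&\pi/5&\pi/5&2\pi/5&2\pi/5\\
n&3&4&5&3&4\\ \hline
\cos\angle X&1/\sqrt5&2/\sqrt5-1&-1/\sqrt5&\sqrt5-2&2\sqrt5-5\\
\angle X\approx&63.43^\circ&96.06^\circ&116.57^\circ&76.35^\circ&121.86^\circ
\end{array}
\end{equation}

\begin{definition}
A tiling is {\bf decomposed} if no tile is a magic triangle and no tile has angle $\pi$.
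\end{definition}

Any tiling becomes decomposed when each magic triangle is replaced by a magic patch, and each tile of angle $\pi$ by the standard hemisphere I+I. \emph{From here to the end of Section~\ref{sec:equal}, all tilings are decomposed.} In particular, every side is shorter than $2\pi/3$.

\begin{definition}
A {\bf half vertex} is a corner of one tile that is interior to a side of another. A {\bf gap} is a sector at a point that is exactly filled, near that point, by one or more tiles. Two tiles form a {\bf pair} at $v$ if they have adjacent corners at $v$ whose angles add up to $\pi$. The pair is {\bf equal} if the tiles have the same side-length, and {\bf unequal} otherwise. A {\bf row} is a sequence of tiles with sides laid end to end along a great circle, all on the same bank of it. Its {\bf length} is the total length of these sides.
\end{definition}

\begin{lemma}\label{basic}
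\leavevmode
\begin{enumerate}
\item[(a)] Every gap exceeds $\pi/3$. A gap smaller than $2\pi/3$ is a single corner.
\item[(b)] The angles of a pair lie strictly between $\pi/3$ and $2\pi/3$, and both tiles have at most five sides. A tile of angle at most $\pi/2$ is a triangle.
\item[(c)] There are exactly two corners at a half vertex, and they form a pair. Consecutive tiles of a row form a pair.
\item[(d)] If a row ends in the interior of a side on the opposite bank, then it continues with another tile.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from $\angle X>(n-2)\pi/n\ge\pi/3$. At a half vertex, corners fill a straight angle. One corner cannot do so in a decomposed tiling, and three are too many. This gives the first half of (c), and also (d). Two consecutive tiles of a row leave less than $\pi/3$ of a straight angle between them, so by (a) they leave nothing.
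\end{proof}

\begin{lemma}\label{equalpairs}
Two tiles with the same side-length and with angles adding up to $\pi$ are two right-angled triangles of side-length $\pi/2$, a triangle and a square of side-length $\pi/3$, or a triangle and a pentagon of side-length $\pi/5$. In the last two cases the triangle has angle $\alpha_4$ and $\alpha_5$ respectively.
\end{lemma}

\begin{proof}
One tile is a triangle and the other has $n\le5$ sides. Squaring \eqref{eq:trig} for both and adding, we see that the side-length $\ell$ satisfies $\cos^2(\ell/2)=\frac14+\cos^2(\pi/n)$. For $n=3,4,5$ this gives $\ell=\pi/2,\pi/3,\pi/5$, and \eqref{eq:trig} gives the angles.
\end{proof}

\section{Tilings with an unequal pair}\label{sec:unequal}

Suppose that the tiling $\T$ has an unequal pair, with angles $\alpha\le\beta$. Tiles of angle $\pi/2$ are congruent, so $\alpha<\pi/2<\beta$. All tiles of angle $\alpha$ are congruent triangles; let $a$ be their side-length. Among the tiles of angle $\beta$ that belong to an unequal pair, let $b$ be the least side-length. Then $b\ne a$, and
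\begin{equation}\label{eq:min}
\text{a tile of angle $\beta$ in any pair has side-length $a$ or at least $b$.}
\end{equation}

\begin{lemma}\label{ratio}
If some tile has angle $\beta$ and side-length $a$, then either $a=\pi/3$ and $b<2a$, or $a=\pi/5$ and $a<b<2a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{equalpairs}, $a$ is $\pi/3$ or $\pi/5$. In the first case $b<2\pi/3=2a$. In the second, $\beta=\pi-\alpha_5$. A tile of angle $\beta$ and side-length $b$ is then not a pentagon, since $b\neq a$, and not a triangle, since it would be magic. So it is a square, and \eqref{eq:table} gives $\pi/5<b<2\pi/5$.
\end{proof}

Let $Y$ be any tile of angle $\beta$ and side-length $b$ that is in a pair, say with the triangle $T_0$ at the corner $v_0$. Number the corners $v_i$ of $Y$ cyclically, modulo $n$, so that $T_0$ lies along $v_0v_1$. Let $\lambda_i$ be the great circle through $v_i$ and $v_{i+1}$. We name its points by arc length, with $v_i$ at $0$ and $v_{i+1}$ at $b$. Its \emph{inner} bank is the one containing $Y$. See Figure~\ref{fig}. We use Lemma~\ref{basic}(c) and (d) throughout this section without further mention.

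\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!20] (0,0)--(2,0)--(1,-1.732)--cycle;
\fill[gray!20] (3,0)--(5,0)--(4,1.732)--cycle;
\draw[thick] (-1.2,2.078)--(1,-1.732)--(2,0);
\draw[thick] (0,0)--(5,0)--(4,1.732);
\draw[thick] (3,0)--(4.2,2.078);
\draw[dashed,->] (5,0)--(6.6,0) node[right]{$\lambda_i$};
\draw[dashed,->] (1,-1.732)--(1.45,-2.511) node[right]{$\lambda_{i-1}$};
\foreach \p in {(0,0),(2,0),(3,0),(5,0),(1,-1.732)} \fill \p circle (1.5pt);
\node at (1.4,1.2) {$Y$};
\node at (1,-0.6) {$T_i$};
\node at (4,0.6) {$T_{i+1}$};
\node at (3,-1) {$Z_i$};
\node[below left] at (0,0) {$v_i$};
\node[above] at (1.9,0) {$w_i$};
\node[below] at (3.1,0) {$v_{i+1}$};
\node[below] at (5.1,0) {$u_{i+1}$};
\node[left] at (1,-1.8) {$u_i$};
\end{tikzpicture}
\caption{The two rows along $\lambda_i$, drawn schematically for $a<b$.}
\label{fig}
\end{figure}

\begin{lemma}\label{pinwheel}
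There are triangles $T_i$ of angle $\alpha$ and tiles $Z_i$ of angle $\beta$ such that, starting from $v_i$, the circle $\lambda_i$ carries the inner row $Y,T_{i+1}$ and the outer row $T_i,Z_i$. Either $|Z_i|=b$ for all $i$, or $|Z_i|=a$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that a triangle $T_i$ has the side $[0,a]$ on the outer bank of $\lambda_i$, as $T_0$ does. If $b<a$, the point $b$ is interior to this side. So the inner row continues with a triangle $T_{i+1}$ on $[b,a+b]$, and then the outer row continues with a tile $Z_i$. If $b>a$, the outer row continues with a tile $Z_i$, and $b<a+|Z_i|$ by \eqref{eq:min} and Lemma~\ref{ratio}. So again the inner row continues with a triangle $T_{i+1}$. In both cases $T_{i+1}$ is paired with $Y$ at $v_{i+1}$, and therefore has the side $[0,a]$ on the outer bank of $\lambda_{i+1}$. The first assertion follows by induction.

The corners of $T_i$ are $v_i$, the point $w_i$ at $a$ on $\lambda_i$, and the point $u_i$ at $a+b$ on $\lambda_{i-1}$. Since $a\ne b$, the second assertion will follow if we show that $|Z_{i-1}|\ne b$ implies $|Z_i|=a$.

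Assume $|Z_{i-1}|\neq b$. Then $u_i$ is interior to a side on the outer bank of $\lambda_{i-1}$. Indeed, if $|Z_{i-1}|>b$, it is interior to the side of $Z_{i-1}$. Otherwise $|Z_{i-1}|=a<b<2a$. The side of $Z_{i-1}$ then ends at $2a\in(b,a+b)$, so it is followed by a triangle on $[2a,3a]$, and $2a<a+b<3a$.

Consequently the arc from $w_i$ to $u_i$, if prolonged, enters the interior of a tile. The tile $Z_i$ is paired with $T_i$ at $w_i$, so one of its sides starts at $w_i$ and runs along this arc. Hence $|Z_i|\le a$. If $|Z_i|<a$, this side would be followed by a side of a triangle of angle $\alpha$, which has length $a$ and would run past $u_i$. Thus $|Z_i|=a$.
\end{proof}

\begin{lemma}\label{kaleido}
If $|Z_i|=b$ for all $i$, then $\T$ is a kaleidoscope tiling.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the kaleidoscope tiling by copies of $Y$ and $T_0$, placed so that it contains these two tiles. The rows in Lemma~\ref{pinwheel} fix the positions of all $T_i$ and $Z_i$, and show that they are tiles of $\mathcal K$. If $Y$ corresponds to the face $F$ of the underlying polyhedron, they correspond to the vertices of $F$ and the faces adjacent to $F$.

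Lemma~\ref{pinwheel} also applies with $Z_i,T_i,w_i$ in place of $Y,T_0,v_0$. The last of the new great circles is $\lambda_i$, traversed backwards from $a+b$, and its outer row is $T_{i+1},Y$. Since $|Y|=b$, the first alternative of the lemma holds for $Z_i$ too. We can therefore repeat the argument from face to adjacent face. So every tile of $\mathcal K$ belongs to $\T$, and $\T=\mathcal K$.
\end{proof}

\begin{lemma}\label{lunar}
If $|Z_i|=a$ for all $i$, then $\T$ is a lunar tiling.
\end{lemma}

\begin{proof}
Lemma~\ref{ratio} applies, and shows that $b$ is not a multiple of $a$. Let $L_i$ be the lune inside $\lambda_{i-1}$ and outside $\lambda_i$, which has $T_i$ at its apex $v_i$. We first show that $L_i$ is standard.

The tiles $T_i$ and $Z_i$ share the whole side $w_iu_i$, so they are also paired at $u_i$. Thus the inner row of $\lambda_i$ extends to $Y,T_{i+1},Z_{i+1}$, with corners at $0$, $b$, $a+b$, $2a+b$. The outer row $T_i,Z_i$ ends at $2a$, which is none of these, so it continues with a triangle $T_i'$ on $[2a,3a]$. If $a=\pi/3$, then $T_i,Z_i,T_i'$ fill $L_i$ as a lune of Type II.

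Suppose $a=\pi/5$, so that $Z_i$ is a pentagon and
\[
a+b<3a<2a+b<4a<3a+b.
\]
The outer row continues at $3a$ with a tile $W_i$ of angle $\beta$, and $|W_i|\ge a$ by \eqref{eq:min}. Hence the inner row continues with a triangle $T''_{i+1}$ on $[2a+b,3a+b]$. The tiles $T_i'$, $Z_i$, $T_i''$ all have a corner at the point $c_i$ of $Z_i$ opposite its side $w_iu_i$, so $c_i$ is not a half vertex. As $W_i$ has a side running along $T_i'$ from $3a$ towards $c_i$, it follows that $|W_i|=a$. So $W_i$ is a pentagon, and it is followed by a triangle on $[4a,5a]$. The five tiles of the outer row, together with $T_i''$, fill $L_i$ as a lune of Type IV.

In both cases the tiles outside $Y$ and the lunes fill $-Y$. They continue the outer row of $\lambda_0$ exactly across the side $[\pi,\pi+b]$ of $-Y$. By \eqref{eq:min}, each tile of this row has side-length $a$ or at least $b$. Since $b$ is not a multiple of $a$, a single tile covers $[\pi,\pi+b]$. It follows a triangle of angle $\alpha$, so it has angle $\beta$, and it is $-Y$. Finally $n\le 5$, and $b\ne a$ excludes $n=4$ for Type II and $n=5$ for Type IV.
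\end{proof}

\begin{corollary}\label{unequal}
A decomposed tiling with an unequal pair is a kaleidoscope tiling or a lunar tiling.\qed
\end{corollary}

\section{Tilings in which all pairs are equal}\label{sec:equal}

In this section every pair in $\T$ is equal. By Lemmas~\ref{basic}(c) and~\ref{equalpairs}, the tiles in a row of two or more have a common side-length $\pi/k$, with $k\in\{2,3,5\}$. They are all triangles if $k=2$, alternately triangles and squares if $k=3$, and alternately triangles and pentagons if $k=5$.

We also have a \emph{filling rule}: if three consecutive corners at a point form two pairs, then there is exactly one more tile at that point, and it is congruent to the middle one. For the remaining gap equals the middle angle, so it is a single corner, and that corner is paired with both of its neighbors.

\begin{lemma}\label{lune}
A row of length $\pi$ is the row along one side of a standard lune made of tiles of $\T$.
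\end{lemma}

\begin{proof}
The row has at least two tiles, so it is $tt$, $tSt$, $StS$, $tPtPt$ or $PtPtP$. The first two are already lunes. For the next two, the filling rule at the top corner of the middle triangle supplies the one missing tile. For $PtPtP$, the rule gives a triangle at the top corner of each of the two triangles in the row. It then gives a pentagon at the top corner of the middle pentagon, and finally a triangle between this new pentagon and each end pentagon. These are the ten tiles of Type V.
\end{proof}

An {\bf equator} of a tiling is a great circle covered by sides of tiles.

\begin{lemma}\label{equator}
Any equator divides $\T$ into two standard hemispheres.
\end{lemma}

\begin{proof}
Each bank carries a closed row of $2k$ tiles of side-length $\pi/k$. Cut it into two rows of length $\pi$. Their end tiles are paired, so the two lunes given by Lemma~\ref{lune} fill the hemisphere as I+I, II+III or IV+V.
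\end{proof}

\begin{lemma}\label{sporadic}
Suppose $\T$ has no equator, and contains a standard lune neither of whose apexes is a half vertex. Then $\T$ is sporadic.
\end{lemma}

\begin{proof}
The tiles across a side of the lune have sides that cannot run past the apexes, so they form a row of length $\pi$. Lemma~\ref{lune} gives an adjacent standard lune with the same apexes. Continuing around an apex, we divide all of $\T$ into standard lunes.

Let $N_1,\dots,N_5$ count the lunes of Types I to V, and put $j=N_2-N_3$ and $m=N_4-N_5$. The angles of the lunes add up to $2\pi$, so $j\alpha_4+m\alpha_5$ is a multiple of $\pi/2$. Since $e^{i\alpha_4}=(1+2\sqrt{-2})/3$ and $e^{2i\alpha_5}=(-3+4i)/5$, this gives
\[
\left(\frac{1+2\sqrt{-2}}{3}\right)^{4j}=\left(\frac{-3+4i}{5}\right)^{-2m}.
\]
The common value has modulus $1$ and lies in $\mathbb Q(\sqrt{-2})\cap\mathbb Q(i)=\mathbb Q$, so it is $\pm1$. These two fields contain no roots of unity other than $\pm1$ and $\pm i$. Hence $j=m=0$, and the angle sum becomes $N_1+2N_2+2N_4=4$.

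So there are four lunes, forming two couples from I+I, II+III, IV+V. Adjacent lunes with angle sum $\pi$ would create an equator. Therefore the members of each couple are opposite each other, and the two couples are different. The three possibilities are the sporadic tilings.
\end{proof}

\begin{lemma}\label{faults}
If $\T$ is non-edge-to-edge and has no equator, then it is sporadic or is the magic triangle tiling.
\end{lemma}

\begin{proof}
Every side lies in a maximal arc of a great circle covered by sides, and this arc carries a row on each bank. Cut all such arcs at the points where both rows have a corner. Each piece is either a common side of two tiles, or has at least two tiles on some bank. We call a piece of the second kind a \emph{fault}. There is a fault because $\T$ is non-edge-to-edge.

If one bank of a fault is a single tile $Q$, then $|Q|=j\pi/k<2\pi/3$ with $j\ge2$ and $k\in\{2,3,5\}$. So $k=5$, and $j$ is $2$ or $3$. This leaves three cases.

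\medskip
\noindent{\bf Case 1.} \emph{Some fault has at least two tiles on each bank.} Let the side-lengths on the two banks be $\pi/k$ and $\pi/k'$. The rows have no common corner between the ends of the fault, so $k\ne k'$. Then $k$ and $k'$ are coprime, and the fault has length exactly $\pi$. Neither end is a half vertex, since the two end tiles would form an unequal pair there. By Lemmas~\ref{lune} and~\ref{sporadic}, $\T$ is sporadic.

\medskip
\noindent{\bf Case 2.} \emph{Some fault is a side of a tile $Q$ with $|Q|=3\pi/5$.} As $|Q|>\pi/2$, the tile $Q$ is a triangle. It is not magic, so it is the complement of a magic triangle $M$. Each corner of $M$ is a gap smaller than $2\pi/3$, and so holds a single tile. Hence the row inside $M$ along the fault is $PtP$. Its pentagons begin the rows along the other two sides of $M$, which are therefore $PtP$ too. The filling rule supplies the central triangle, and we have the magic triangle tiling.

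\medskip
\noindent{\bf Case 3.} \emph{Every fault has one tile of side-length $2\pi/5$ on one bank and a row $tP$ on the other.} We show that this is impossible. In this case, if two tiles of different side-lengths share an arc, then one has side-length $2\pi/5$ and the other is a triangle or pentagon of side-length $\pi/5$.

Take a fault, with single tile $Q$, and consider the end where $Q$ and the pentagon $P$ both have a corner. Since $\angle Q\neq\pi$, the tile $Q$ has three or four sides. If it were not convex, then $\angle P+\angle Q$ would be about $400.2^\circ$ or $354.7^\circ$ by \eqref{eq:table}, giving an overlap or too small a gap. So $Q$ is convex, and $P$ and $Q$ leave a gap smaller than $\pi$. Let $X$ be the tile next to $Q$ in this gap. It shares an arc with $Q$, so there are four possibilities for its angle. The angle $2\pi-\angle P-\angle Q-\angle X$ that remains is, to one decimal place,
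\[
\begin{array}{c|cccc}
\angle X&63.43^\circ&76.35^\circ&116.57^\circ&121.86^\circ\\ \hline
\angle Q\approx 76.35^\circ&103.7^\circ&90.7^\circ&50.5^\circ&45.2^\circ\\
\angle Q\approx 121.86^\circ&58.1^\circ&45.2^\circ&5.0^\circ&-0.3^\circ
\end{array}
\]
No entry is zero. By Lemma~\ref{basic}(a), the remaining angle is about $103.7^\circ$ or $90.7^\circ$, and is the corner of a single tile. This tile shares an arc with $P$, so its side-length is $\pi/5$ or $2\pi/5$. By \eqref{eq:table} there is no such tile.
\end{proof}

\section{Restoring the Magic Triangles}\label{sec:magic}

Subdividing the magic triangles of a tiling may make it edge-to-edge. The next lemma covers that possibility.

\begin{lemma}\label{edgetoedge}
A decomposed edge-to-edge tiling that contains a magic patch consists of two standard hemispheres.
\end{lemma}

\begin{proof}
All tiles have side-length $\pi/5$, so Section~\ref{sec:equal} applies. Outside each side of the magic triangle there is a row $PtP$ or $tPt$. If all three rows were $PtP$, then three pentagons would meet at a corner of the magic triangle and leave a gap of about $10^\circ$. So one row is $tPt$, and it completes the patch to a lune of Type V. There are no half vertices, and the sporadic tilings are not edge-to-edge, so by Lemma~\ref{sporadic} there is an equator. Now apply Lemma~\ref{equator}.
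\end{proof}

The tiles of a magic patch are connected through whole sides, each shared by a triangle and a pentagon. A kaleidoscope tiling has no such sides. In a lunar or sporadic tiling, whole sides are shared only within a lune, and only Type V has as many as three pentagons. Hence
\begin{equation}\label{eq:nopatch}
\text{kaleidoscope and lunar tilings contain no magic patch.}
\end{equation}

We finish by listing the composed tilings, to confirm that they are those of \cite{AEHJ}. A magic patch is determined by its central triangle, which borders three pentagons.

A lune of Type V contains two magic patches. They overlap, and the reflection exchanging the apexes exchanges them. So each of the two sporadic tilings with such a lune gives one composed tiling.

The hemisphere IV+V contains five magic patches. They are rotations of one another and all contain the central pentagon. So there is one composed hemisphere, which can be joined to a copy of itself, to a standard hemisphere or to a single tile. If a magic patch crosses the boundary between the halves of a 2-hemisphere tiling, then both halves are IV+V and triangles face pentagons across the boundary. The tiling is then icosidodecahedral.

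In the icosidodecahedral tiling, triangles and pentagons correspond to the vertices and faces of a dodecahedron. The patch centered at a vertex $x$ consists of $x$, its three neighbors and its three faces. So the patches at $x$ and $y$ are non-overlapping exactly when the graph distance $d(x,y)$ is at least $3$, that is, when $x$ and $y$ lie on no common face. Recall that $d(x,y)+d(-x,y)=5$, and that the symmetries of the dodecahedron are transitive on the pairs of vertices at each distance. Thus there is one way to compose one patch, and there are three ways to compose two, with $d=3,4,5$. The last of these is a lunar tiling.

If $d(x,y)=5$, no third patch fits. If $d(x,y)=4$, then $y$ is adjacent to $-x$, and a third center lies on a face at $-x$ but on no face at $y$. There are two such vertices. They are adjacent, and are exchanged by the reflection fixing $x$ and $y$. This gives one tiling with three magic triangles and none with four. Otherwise all distances are $3$, which means angular distance $\arccos(-1/3)$, and the centers are three or four vertices of an inscribed regular tetrahedron. Three give one more tiling, and four give a kaleidoscope tiling by triangles.

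\section{Conclusion}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\T$ be a non-edge-to-edge tiling, and let $\T^*$ be the decomposed tiling obtained from it as in Section~\ref{sec:tools}.

Suppose first that $\T$ has a tile of angle $\pi$. Then $\T^*$ contains right-angled triangles, which do not occur in kaleidoscope or lunar tilings. By Corollary~\ref{unequal} all pairs in $\T^*$ are equal, and by Lemma~\ref{equator} the boundary of that tile divides $\T^*$ into two standard hemispheres. So the rest of $\T$ is a single tile, a standard hemisphere or the composed hemisphere, and $\T$ is a 2-hemisphere tiling or a composed tiling.

Otherwise $\T$ is obtained from $\T^*$ by composing magic patches, possibly none. Thus $\T^*$ is non-edge-to-edge or contains a magic patch. By Corollary~\ref{unequal} and Lemmas~\ref{equator}, \ref{faults} and~\ref{edgetoedge}, $\T^*$ is a kaleidoscope, lunar, 2-hemisphere or sporadic tiling, or the magic triangle tiling. If $\T=\T^*$, we are done. If not, then \eqref{eq:nopatch} excludes the first two possibilities. The last is excluded because composing its patch gives an edge-to-edge tiling by two tiles. So $\T$ is a composed tiling.
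\end{proof}

\end{document}
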